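# Phonon levels and line shapes of the trapped unitary Fermi gas beyond the s-wave approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Recent work used the superfluid effective field theory (EFT), in a WKB and s-wave approximation, to estimate how a trap changes the phonon spectrum and the apparent dispersion relation of the unitary Fermi gas. Here both problems are treated with all partial waves. For the isotropic harmonic trap, every normal-mode frequency is obtained in closed form through order $(\omega/\mu)^{7/3}$. At order $(\omega/\mu)^2$ the radial modes depend only on the curvature $\gamma$ of the homogeneous dispersion relation. For an arbitrary smooth trap, the first correction to the local-density line shape is derived. In the isotropic harmonic trap it shifts the peak with the opposite sign to the s-wave result. For flatter potentials $V\propto r^{2k}$, the relative shift is negative and of order $(qR)^{-2k/(2k+1)}$, far larger than the earlier estimate $(qR)^{-2k}$.

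## 1 Introduction

At zero temperature the unitary Fermi gas is a superfluid whose long-wavelength dynamics is that of one Goldstone field [3,4]. In units $\hbar=M=1$, the phonons of the homogeneous gas obey
$$
q_0=c_sq\Big(1+\frac{\gamma q^2}{8c_s^2}+\dots\Big),\qquad c_s^2=\frac{2\mu}{3},\qquad \gamma=\frac{64}{45}\,\frac{3c_2-c_1}{c_0},\tag{1.1}
$$
where $\mu$ is the chemical potential and the $c_i$ are low-energy constants. The sign of $\gamma$ decides whether a phonon can decay into two, and it remains disputed [16]. Measurements are made on trapped clouds, so the effect of the trap has to be known to the same accuracy as the $\gamma$ term.

Beane, Le Borgne, Orlando and Reffert [1] formulated this problem in the EFT for potentials $V=\mu(r/R)^{2k}$. They defined the dispersion relation as the ridge of the dynamic structure factor $S(q_0,\mathbf q)$. Keeping the s-wave, they found:

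- the slope $c_s$ and the curvature $\gamma$, independently of the trap;
- a relative correction $-\omega^2/(\mu q^2)$ for a harmonic trap of frequency $\omega$, and an estimate $O((qR)^{-2k})$ for $k>1$;
- a shift of the high radial levels proportional to $n^{3/2}$, with a coefficient that they could fix only for $c_1>9c_2$.

Le Borgne [2] applied the same method to cylinders. For harmonic transverse confinement without longitudinal excitation, the relative correction found there is $-5/(4q^2R^2)$.

Two things are missing from this picture. First, a Bragg probe is a plane wave, and in a spherical cloud its s-wave component carries only a fraction $O((qR)^{-2})$ of the weight. Second, the level shifts are dominated by the edge of the cloud, which requires the boundary EFT of Hellerman and Swanson [5,6]. Including both leads to the following results.

1. The frequencies of all modes $(n,\ell)$ of the isotropic harmonic trap are given by Eq. (4.13), with errors $O(\omega^3/\mu^3)$ and for any signs of the $c_i$.
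2. In any smooth spherical trap, the next-to-leading-order (NLO) shift of the high radial levels is proportional to $\gamma q_0^6$, with the coefficient given in Eq. (4.17).
3. The $1/q^2$ correction to the full structure factor of an arbitrary smooth trap is given by Eq. (5.5). For the isotropic harmonic trap the peak lies at
$$
q_0=\sqrt{\frac\mu2}\,q\left[1+\frac{209}{162}\frac{\omega^2}{\mu q^2}+\Big(\gamma-\frac{32c_2}{45c_0}\Big)\frac{q^2}{4\mu}+\dots\right].\tag{1.2}
$$
4. For spheres with $k\ge2$ and cylinders with $k\ge1$, the peak lies at
$$
q_0=c_sq\left[1+\tau_*\,(qR)^{-2k/(2k+1)}+\frac{\gamma q^2}{8c_s^2}+\dots\right],\qquad \tau_*<0,\tag{1.3}
$$
where $\tau_*$ maximizes an explicit function. For the harmonic cylinder, $2\tau_*$ is the first zero of the Airy function.

Several ingredients are known. The leading-order (LO) harmonic spectrum is in [9]. Gradient corrections to collective modes have been studied with sum rules [10], with boundary layers for Bose gases [11], and with a density functional for surface modes at unitarity [12]. The edge has been analyzed for the ground-state energy [5–7] and for an unpaired fermion [8]. The line shape in the local density approximation (LDA), which already gives the slope in (1.2), goes back to [13–15]. Section 5.3 adapts to phonons the eikonal idea that Zambelli et al. [14] used for fast particles in a Bose gas.

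Section 2 sets up the quadratic action and Section 3 the power counting. The spectrum is computed in Section 4 and the structure factor in Section 5. Section 6 concludes, and an appendix proves the limit used for flat traps.

## 2 Superfluid effective field theory

**Bulk and edge terms.** The Lagrangian is
$$
\mathcal L=c_0X^{5/2}+c_1X^{-1/2}(\nabla X)^2-3c_2X^{1/2}\,\Sigma[\theta]^2+\kappa\,\delta(X)|\nabla X|^{7/3}+\dots\tag{2.1}
$$
Here $X=\dot\theta-\frac12(\nabla\theta)^2-V$, and $\Sigma_{ij}[\theta]=\partial_i\partial_j\theta-\frac13\delta_{ij}\Delta\theta$. The first three terms are those of [1], where $c_2<0$. The last is the leading edge operator [5,6]. The potential is assumed smooth, with minimum zero, a bounded cloud $\{V<\mu\}$, and $\nabla V\neq0$ on the edge.

Integrals that diverge at the edge are defined by analytic continuation, as in [5,6]. For smooth $F$, the integral $\int X^aF$ is meromorphic in $a$, with poles only at negative integers. The half-integer powers needed below are therefore finite, and integration by parts gives no boundary terms. A cutoff at $X\propto|\nabla X|^{2/3}$ would differ from this prescription only by a redefinition of $\kappa$ and of higher edge couplings.

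**Quadratic action.** Let $W[X]$ be the spatial integral of the $c_0$, $c_1$ and $\kappa$ terms. Set $\theta=\mu t+\pi$, and from now on let $X=\mu-V$ denote the background. The argument of $W$ changes by $\dot\pi-\frac12(\nabla\pi)^2$, so
$$
L_2=\tfrac12M[\dot\pi]-\tfrac12K[\pi],\qquad M[f]=W''[f,f],\qquad K[f]=W'[(\nabla f)^2]+6c_2\!\int\! X^{1/2}\Sigma[f]^2.\tag{2.2}
$$
At LO, $M_0=\int wf^2$ and $K_0=\int ws(\nabla f)^2$, where $w=\frac{15}4c_0X^{1/2}$ and $s=\frac23X$ is the local squared speed of sound. The squared frequencies are the eigenvalues of
$$
H=-s\Delta-\tfrac32\nabla s\cdot\nabla .\tag{2.3}
$$
This operator is symmetric in $L^2(w)$ on functions that are smooth up to the edge, and its Friedrichs extension is understood.

The $c_1$ part of $W$ equals $-2c_1\int X^{1/2}\Delta X$. Varying it gives the NLO forms
$$
\begin{aligned}
M_1&=c_1\int\Big[\tfrac12X^{-3/2}(\Delta X)f^2-2X^{-1/2}f\Delta f\Big],\\
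K_1&=\int\Big\{c_1\Big[\tfrac12X^{-3/2}(\nabla X)^2-2X^{-1/2}\Delta X\Big](\nabla f)^2+6c_2X^{1/2}\Sigma[f]^2\Big\}.
\end{aligned}\tag{2.4}
$$
These include the Lagrangian term $c_1X^{-1/2}\nabla V\cdot\nabla(\nabla\pi)^2$, which is absent from the quadratic action written in [1,2]. It is needed to keep the breathing mode at $2\omega$.

For a spherical trap, the levels at fixed $(\ell,m)$ are simple. First-order perturbation theory about a LO mode $f$ then gives
$$
\delta q_0^2=\frac{K_1[f]-q_0^2M_1[f]}{M_0[f]},\tag{2.5}
$$
and likewise for the $\kappa$ term.

## 3 Scales and power counting

Following [1], define $\varpi=\sqrt{2\mu}/R$ and $\epsilon=\varpi/\mu$, where $R$ is the radius of the cloud. In a harmonic trap $\varpi=\omega$. The slope $g=|\nabla V|$ at the edge supplies a further energy, $g^{2/3}\sim(\varpi^2\mu)^{1/3}$ [5].

**Individual levels.** For a fixed mode, the NLO bulk terms have relative size $\epsilon^2$ and the $\kappa$ term has relative size $\epsilon^{7/3}$. In higher edge operators, an extra spatial derivative costs $1/(Rg^{1/3})\sim\epsilon^{2/3}$. A time derivative or velocity gradient costs $\epsilon^{1/3}$, but time reversal requires these in pairs. The next edge terms are therefore $O(\epsilon^3)$. Higher bulk terms and loops start at $\epsilon^4$, up to logarithms.

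The edge expansion requires $q_0\ll g^{2/3}$. The window $q_0\gg\sqrt{\varpi\mu}$, for which [1] quotes the $n^{3/2}$ shift, lies above this scale. The edge operators are not suppressed there, and no claim about individual levels in that window is made here.

**Line shapes.** When $S$ is smoothed over many levels, it probes times too short for a phonon in the interior to reach the edge. The expansion parameters are then $1/(qR)$ and $q^2/\mu$, and the range $\varpi\ll q_0\ll\mu$ is accessible.

## 4 Fluctuation spectrum

### 4.1 Harmonic potential: bulk terms

Let $\mathbf u=\mathbf r/R$, $z=1-u^2$ and $D=\mathbf u\cdot\nabla$. The LO equation and its solutions [9] are
$$
z\Delta f=3Df-\Lambda f,\qquad f\propto u^\ell P_n^{(1/2,\,\ell+1/2)}(2u^2-1)\,Y_{\ell m}.\tag{4.1}
$$
The LO value of $q_0^2/\omega^2$ is $\lambda=\Lambda/3$, with
$$
\Lambda=\nu^2-4-L,\qquad \nu=2n+\ell+2,\qquad L=\ell(\ell+1).\tag{4.2}
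$$

**Reduction to moments.** Take $f$ real. Write $\langle\cdots\rangle$ for the integral over the unit ball divided by $\int z^{-1/2}f^2$, and define
$$
I_a=\langle z^af^2\rangle,\quad G_a=\langle z^a(\nabla f)^2\rangle,\quad U_a=\langle z^af\Delta f\rangle,\quad E_a=\langle z^a(Df)^2\rangle.
$$
Thus $I_{-1/2}=1$. To find $I_{1/2}$, regard the Jacobi polynomial as a function $P(z)$ and integrate $\partial_z[z^{1/2}(1-z)^{\ell+3/2}P^2]$ over $[0,1]$. Since $(1-z)P'+nP$ has degree below $n$, orthogonality gives
$$
\tfrac12(I_{-1/2}-I_{1/2})=\big(2n+\ell+\tfrac32\big)I_{1/2},
$$
so $I_{1/2}=1/(2\nu)$. Substituting $X=\mu z$ in (2.5) now yields
$$
\delta\lambda=\frac{2\nu\epsilon^2}{15c_0}\,(c_1\mathcal A+6c_2\mathcal B),\tag{4.3}
$$
where
$$
\mathcal A=10G_{-1/2}+2G_{-3/2}+2\Lambda I_{-3/2}+\tfrac43\Lambda U_{-1/2},\qquad \mathcal B=\langle z^{1/2}\Sigma[f]^2\rangle .
$$

**A recursion.** The moments follow from hypervirial identities, in the manner of Kramers's relation for hydrogen. We use
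$$
\nabla\cdot(\mathbf uz^a)=(2a+3)z^a-2az^{a-1},\qquad \Delta z^a=4a(a-1)z^{a-2}-2a(2a+1)z^{a-1}.
$$
Integration by parts and (4.1) give
$$
\begin{aligned}
\langle z^afDf\rangle&=aI_{a-1}-(a+\tfrac32)I_a,\\
U_a&=3(a-1)I_{a-2}-(\Lambda+3a+\tfrac32)I_{a-1},\\
G_a&=(a-1)(2a-3)I_{a-2}+\big[\Lambda-\tfrac12(2a-3)(2a+1)\big]I_{a-1},\\
E_a&=G_a-G_{a+1}-LI_a,\\
\langle z^aDf\,\Delta f\rangle&=2aE_{a-1}+(a+\tfrac12)G_a-aG_{a-1}.
\end{aligned}\tag{4.4}
$$
The fourth line splits $u^2(\nabla f)^2$ into radial and angular parts. All five hold for large $a$, and hence at half-integers by continuation.

By (4.1), the last line also equals $3E_{a-1}-\Lambda\langle z^{a-1}fDf\rangle$. Equating the two expressions at $a=b+2$ gives
$$
b(b-1)(2b-1)I_{b-1}+b(2\Lambda+7-4b^2)I_b=(2b+1)\big[\nu^2-(b+\tfrac12)^2\big]I_{b+1}.\tag{4.5}
$$
The right side vanishes at $b=-\frac12$, so $I_{-1/2}$ determines all lower moments:
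$$
\begin{aligned}
I_{-3/2}&=-\tfrac23(\Lambda+3),\\
I_{-5/2}&=\tfrac2{15}(\Lambda^2+3\Lambda+L),\\
I_{-7/2}&=-\tfrac4{315}(\Lambda^3-2\Lambda^2-15\Lambda+5L\Lambda+3L).
\end{aligned}\tag{4.6}
$$
Then (4.4) gives
$$
\begin{aligned}
U_{-1/2}&=\tfrac1{15}(\Lambda^2+3\Lambda)-\tfrac35L,\\
G_{-1/2}&=\tfrac2{15}(\Lambda^2+3\Lambda)+\tfrac45L,\\
G_{-3/2}&=-\tfrac2{105}(3\Lambda^3+\Lambda^2-24\Lambda+43L\Lambda+72L).
\end{aligned}\tag{4.7}
$$

**The shear term.** By (4.4),
$$
Z\equiv\langle z^{-1/2}Df\,\Delta f\rangle=-\tfrac12G_{-3/2}+G_{-1/2}+LI_{-3/2}.
$$
Equation (4.1) gives $\langle z^{1/2}(\Delta f)^2\rangle=3Z-\Lambda U_{-1/2}$. The identity $(\partial_i\partial_jf)^2=\frac12\Delta(\nabla f)^2-\nabla f\cdot\nabla\Delta f$ gives
$$
\langle z^{1/2}(\partial_i\partial_jf)^2\rangle=-\tfrac12G_{-3/2}-G_{-1/2}+\langle z^{1/2}(\Delta f)^2\rangle-Z.
$$
Hence $\mathcal B=-G_{-3/2}+LI_{-3/2}-\frac23\Lambda U_{-1/2}$. Inserting (4.6) and (4.7), with $\Lambda=3\lambda$,
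$$
\begin{aligned}
\mathcal A&=-\tfrac8{35}\big[3\lambda(\lambda+1)(\lambda-4)+L(32\lambda-23)\big],\\
\mathcal B&=\tfrac2{35}\big[6\lambda(\lambda+1)(\lambda-4)+L(29\lambda-11)\big].
\end{aligned}\tag{4.8}
$$

### 4.2 Harmonic potential: the edge term

Consider $\hat W=\int d^3u\,\delta(z)|\nabla z|^p$, leaving $p$ free as a check. Its variations are
$$
\begin{aligned}
\hat W'[h]&=\int\big[\delta'(z)(2u)^ph-p\,\delta(z)(2u)^{p-1}\partial_uh\big],\\
\hat W''[f,f]&=\int\Big\{\delta''(z)(2u)^pf^2-2p\,\delta'(z)(2u)^{p-1}f\partial_uf\\
&\qquad\quad+p\,\delta(z)(2u)^{p-2}\big[(\nabla f)^2+(p-2)(\partial_uf)^2\big]\Big\}.
\end{aligned}\tag{4.9}
$$
Write $f=\varphi(u)Y_{\ell m}$ with $\varphi(1)=1$. Equation (4.1) at $u=1$ gives $\varphi'(1)=\lambda$. The radial integrals follow from
$$
\int du\,u^2\,\delta^{(j)}(z)A(u)=\Big(\frac1{2u}\partial_u\Big)^j\frac{uA}2\,\Big|_{u=1}.
$$
With $\varphi''$ evaluated at $u=1$, they are
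$$
\begin{aligned}
\hat W'[(\nabla f)^2]&=2^{p-2}\big[(p+1)(\lambda^2+L)-2(p-1)(\lambda\varphi''+L\lambda-L)\big],\\
\hat W''[f,f]&=2^{p-3}\big[p^2-1+2(1+2p-p^2)\lambda+(p-1)(p-2)\lambda^2-2(p-1)\varphi''+pL\big].
\end{aligned}
$$
The second derivative cancels in the combination $\mathcal C=\frac12\hat W'-\lambda\hat W''$ that enters (2.5):
$$
\mathcal C=2^{p-3}\Big\{-(p-1)(p-2)\lambda^3+(2p^2-3p-1)\lambda^2-(p^2-1)\lambda+L\big[3p-1-(3p-2)\lambda\big]\Big\}.\tag{4.10}
$$
The standard Jacobi norm is
$$
\int_0^1du\,u^2z^{1/2}\varphi^2=\frac{\pi}{8\nu b_{n\ell}},\qquad b_{n\ell}=\frac{\Gamma(n+\frac32)\,\Gamma(n+\ell+2)}{\Gamma(n+1)\,\Gamma(n+\ell+\frac32)}.\tag{4.11}
$$
Restoring units,
$$
\delta\lambda_{\rm edge}=\frac{4\kappa}{15c_0}\Big(\frac{\epsilon^2}2\Big)^{7/6}\,\frac{8\nu b_{n\ell}}{\pi}\;\mathcal C\big|_{p=7/3}.\tag{4.12}
$$

### 4.3 The complete harmonic spectrum

Adding (4.3) and (4.12), and defining $\hat\kappa=2^{19/6}\kappa/(135\pi c_0)$, we obtain
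$$
\boxed{\begin{aligned}
\frac{q_0^2(n,\ell)}{\omega^2}=\lambda&+\nu\epsilon^2\Big\{\frac{9\gamma}{140}\lambda(\lambda+1)(\lambda-4)+\frac{8L}{525c_0}\big[(87c_2-64c_1)\lambda+46c_1-33c_2\big]\Big\}\\
&-\hat\kappa\,\nu b_{n\ell}\,\epsilon^{7/3}\big[2\lambda(\lambda-4)(2\lambda-5)+9L(5\lambda-6)\big]+O(\epsilon^3).
\end{aligned}}\tag{4.13}
$$
In terms of the particle number $Q$ and the Bertsch parameter $\xi$, one has $\epsilon\simeq\xi^{-1/2}(3Q)^{-1/3}$. No new constant appears in (4.13). The same $\kappa$ contributes $-4\pi\kappa(2/\epsilon)^{5/3}\omega$ to the ground-state energy, which is its known $Q^{5/9}$ term.

**Checks.** Three independent conditions, none of which was imposed, are satisfied.

- The center-of-mass mode ($\lambda=1$, $L=2$) must stay at $\omega$. Indeed $\mathcal A$, $\mathcal B$ and $\mathcal C$ all vanish there.
- Conformal symmetry fixes the breathing mode ($\lambda=4$, $L=0$) at $2\omega$. There $\mathcal A=\mathcal B=0$, and $\mathcal C\propto(3p-7)(3p-5)$ vanishes at the conformal exponent $p=7/3$.
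- For $c_2=\kappa=0$, the quadrupole sum rule of [10] reads $q_0^2=2\omega^2(1+E_{\rm grad}/E_{\rm trap})$. Here $E_{\rm grad}=-c_1\int X^{-1/2}(\nabla X)^2$ and $E_{\rm trap}=\frac52c_0\int X^{3/2}V$, whose ratio is $-64c_1\epsilon^2/(5c_0)$. This agrees with (4.13).

**Two useful modes.** For $\ell=0$, the constants $c_1$ and $c_2$ combine into $\gamma$ for every $n$. The second radial mode and the quadrupole mode are
$$
\begin{aligned}
q_0(2,0)&=\sqrt{\tfrac{32}3}\,\omega\,\big[1+15\gamma\epsilon^2-1960\,\hat\kappa\epsilon^{7/3}+\dots\big],\\
q_0(0,2)&=\sqrt2\,\omega\,\Big[1+\frac{16(3c_2-2c_1)}{5c_0}\epsilon^2-\frac{1792}5\hat\kappa\epsilon^{7/3}+\dots\Big].
\end{aligned}\tag{4.14}
$$
At large enough $Q$, the first frequency approaches its hydrodynamic value from above if $\gamma>0$ and from below if $\gamma<0$. The two $\epsilon^2$ coefficients together determine $c_1$ and $c_2$. The edge term is smaller only by $Q^{-1/9}$, so it should be kept in any fit.

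**Resonances.** Equation (4.13) gives normal-mode frequencies. The cubic phonon vertex is also of order $\epsilon^2$, so it can matter at this order when a mode is exactly degenerate with a two-phonon state. An example is $q_0(3,0)=2q_0(0,5)$ at LO. In such a case (4.13) gives the one-phonon diagonal entry of the mixing matrix.

The modes in (4.14) are not resonant. They have $\Lambda=32$ and $\Lambda=6$, and all $\Lambda$ are integers. The equation $\sqrt\Lambda=\sqrt{\Lambda_1}+\sqrt{\Lambda_2}$ has no positive solution for $\Lambda=6$. For $\Lambda=32$ it requires a mode with $\Lambda_i=2$ or $8$, and there is none.

### 4.4 High radial levels in a general potential

For any spherical trap, the large-$n$ behavior of (2.5) at fixed $\ell$ follows by matching the edge to the interior. At depth $x=R-r\ll R$ one has $X\simeq gx$. The regular solution of (2.3) is then the spherical Bessel function $f=j_0(v)$, with $v=q_0\sqrt{6x/g}$. Per unit area of the edge, (2.4) gives
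$$
K_1-q_0^2M_1\simeq\frac{6\sqrt6\,q_0^5}{g^2}\int_0^\infty\! dv\left[c_1\Big(\frac{3j_1^2}{2v^4}+\frac{j_0j_2}{v^2}\Big)+3c_2\frac{j_2^2}{v^2}\right]=\frac{2\sqrt6\,\pi q_0^5}{35g^2}(3c_2-c_1).\tag{4.15}
$$
This uses the Weber–Schafheitlin integrals $\int j_0j_2/v^2=\pi/30$ and $\int j_2^2/v^2=\pi/105$, and the continued value $\int j_1^2/v^4=-\pi/35$. The integral converges at large $v$. The interior contributes only $O(q_0^2)$, so the edge dominates.

The norm is instead dominated by the interior. There $f$ oscillates with a WKB amplitude $a(r)$ such that $r^2Xa^2$ is constant. Matching to $j_0$ fixes the constant to $R^2g^2/(6q_0^2)$. Again per unit area,
$$
M_0\simeq\frac{5\sqrt6}{48}\,\frac{c_0g^2t_R}{q_0^2},\qquad t_R=\int_0^R\frac{dr}{\sqrt{s(r)}}.\tag{4.16}
$$
The NLO shift for $\varpi\ll q_0\ll g^{2/3}$ is therefore
$$
\delta q_0\simeq\frac{27\pi}{140}\,\frac{\gamma\,q_0^6}{g^4\,t_R}.\tag{4.17}
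$$
For the harmonic trap, $g^2=2\mu\omega^2$ and $t_R=\sqrt3\pi/(2\omega)$. Equation (4.17) then reproduces the large-$n$ limit of the $\epsilon^2$ term in (4.13), which was obtained by a different method.

## 5 The dynamic structure factor

Let $f_j$ be the modes, with frequencies $\omega_j$ and normalization $M[f_j]=1$. By (2.2), the density fluctuation is $M\dot\pi$. With $e_{\mathbf q}=e^{i\mathbf q\cdot\mathbf r}$, canonical quantization gives
$$
S=\sum_j\frac{\omega_j}2\,|M(f_j,e_{\mathbf q})|^2\,\delta(q_0-\omega_j)=\sigma\,M\big(e_{\mathbf q},\,\delta(\sigma-q^{-2}M^{-1}K)\,e_{\mathbf q}\big),\qquad\sigma=\frac{q_0^2}{q^2}.\tag{5.1}
$$
So $S/\sigma$ is the spectral measure of a plane wave, and the sum over partial waves is automatic.

Since $S$ consists of discrete lines, its peak at fixed $\mathbf q$ is defined after smoothing. The large-$q$ expansion is taken first, with the smoothing width a fixed fraction of the line width. That fraction is then sent to zero.

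### 5.1 General potential

**LO EFT.** Let $h=1/q$, let $\parallel$ denote the direction of $\mathbf q$, and write $s_\parallel=\partial_\parallel s$. Then, exactly,
$$
q^{-2}e_{-\mathbf q}He_{\mathbf q}=s+hA+h^2H,\qquad A=-2is\,\partial_\parallel-\tfrac{3i}2s_\parallel.\tag{5.2}
$$
We expand $\langle1,e^{it(s+hA+h^2H)}1\rangle$ in a Dyson series about $s$, with the inner product of $L^2(w)$.

At each order, the evolved vector is $e^{its}$ times a polynomial in $t$ with coefficients smooth up to the edge. By Duhamel's formula and unitarity, the remainder after order $h^3$ is bounded by $h^4$ times a polynomial in $|t|$. Odd orders vanish, because $h\to-h$ complex-conjugates (5.2) and this does not change the spectral measure of the real function $1$.

Two terms contribute at order $h^2$. One insertion of $H$ gives
$$
i\int_0^t\!dt'\int ws\,\nabla e^{i(t-t')s}\cdot\nabla e^{it's}=\frac{(it)^3}6\int ws(\nabla s)^2e^{its}.
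$$
Since $Ae^{it's}=s_\parallel(2t's-\frac{3i}2)e^{it's}$, two insertions of $A$ give
$$
\int\limits_{t_1+t_2\le t}\!\!dt_1dt_2\int ws_\parallel^2\big(2t_1s-\tfrac{3i}2\big)\big(2t_2s-\tfrac{3i}2\big)e^{its}=\int ws_\parallel^2\Big[\tfrac98(it)^2+s(it)^3+\tfrac16s^2(it)^4\Big]e^{its},
$$
where $t_1,t_2\ge0$. Integrating against the Fourier transform of any Schwartz function $F$, we obtain
$$
\int\!\frac{d\sigma}{\sigma}\,S\,F=\int w\Big\{F+\frac1{q^2}\Big[\tfrac16s(\nabla s)^2F'''+s_\parallel^2\big(\tfrac98F''+sF'''+\tfrac16s^2F''''\big)\Big]\Big\}+O(q^{-4}),\tag{5.3}
$$
where $F$ and its derivatives on the right are evaluated at $s(\mathbf r)$.

Introduce the level-set averages
$$
(N_0,N_1,N_\parallel)(\sigma)=\int w\,\big(1,\,(\nabla s)^2,\,s_\parallel^2\big)\,\delta(\sigma-s).\tag{5.4}
$$
Equation (5.3) then says that $S=S_0+q^{-2}S_2+O(q^{-4})$ after smoothing. Here $S_0=\sigma N_0$ is the LDA, and
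$$
\boxed{S_2=\sigma\Big[-\tfrac16(\sigma N_1)'''+\tfrac16\sigma^2N_\parallel''''+\tfrac13\sigma N_\parallel'''+\tfrac18N_\parallel''\Big].}\tag{5.5}
$$
No symmetry of the trap has been assumed.

**NLO EFT.** At first order in $c_1$ and $c_2$, the coefficients of the formal $1/q$ expansion are compactly supported distributions in $\sigma$. They are therefore fixed by their moments. Writing $e=e_{\mathbf q}$, the first variation of $M(e,(M^{-1}K)^je)$ is
$$
M_1(e,H^je)+\sum_{a+b=j-1}\big[K_1(H^ae,H^be)-M_1(H^ae,H^{b+1}e)\big].
$$
This is a polynomial in $q$, and $H^ae=q^{2a}(s^a+O(1/q))\,e$. In its leading term every derivative acts on the plane wave. Then $M_1$ reduces to the weight $2c_1q^2X^{-1/2}$, and $K_1$ to the weight $4c_2q^4X^{1/2}$. The right side of (5.3) gains
$$
q^2\int w\Big[\frac{16c_1}{45c_0}\frac{F(s)}s+\frac\gamma4F'(s)\Big].
$$
The edge operator contributes only at $\sigma=0$ in this expansion. Away from that point,
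$$
S=S_0+\frac{S_2}{q^2}+q^2\Big[-\frac\gamma4S_0'+\frac{16c_2}{15c_0}\frac{S_0}\sigma\Big]+\dots\tag{5.6}
$$

**The peak.** Suppose that $S_0$ has a nondegenerate maximum at a value $\sigma_*>0$, and that $\nabla s\ne0$ on the surface $s=\sigma_*$. All terms in (5.6) are then smooth near $\sigma_*$. Solving $\partial_\sigma S=0$ to first order gives
$$
q_0^2=\sigma_*q^2+\Omega^2+\frac{\gamma_*}4q^4+\dots,\qquad \Omega^2=-\frac{S_2'}{S_0''},\qquad \gamma_*=\gamma+\frac{64c_2}{15c_0}\,\frac{S_0}{\sigma^2S_0''},\tag{5.7}
$$
with everything evaluated at $\sigma_*$. Both $c_2$ and $S_0''$ are negative, so **$\gamma_*>\gamma$ for every such trap**. A negative $q^4$ coefficient in (5.7) therefore implies a concave homogeneous branch, whereas a positive one does not imply a convex branch.

### 5.2 Harmonic potential

Take $V=\frac12\sum_i\omega_i^2x_i^2$. Set $y=\sigma/c_s^2$, $\omega_\parallel^2=\sum_i\omega_i^2\hat q_i^2$ and $\psi=y^{1/2}(1-y)^{3/2}$. Up to a common factor,
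$$
N_0=y^{1/2}(1-y)^{1/2},\qquad N_1=\tfrac49c_s^2\,\psi\sum_i\omega_i^2,\qquad N_\parallel=\tfrac49c_s^2\,\psi\,\omega_\parallel^2.
$$
Thus $S_0\propto y^{3/2}(1-y)^{1/2}$. It peaks at $y=\frac34$, where $\partial_y^2S_0/S_0=-\frac{32}3$. This gives $\sigma_*=\mu/2$ and $\gamma_*=\gamma-32c_2/(45c_0)$.

For $\Omega^2$ we need the three functions
$$
\frac{\psi''}{N_0}=\frac{8y^2-4y-1}{4y^2(1-y)},\qquad \frac{y\psi'''}{N_0}=\frac{3}{8y^2(1-y)^2},\qquad \frac{y^2\psi''''}{N_0}=\frac{3(8y-5)}{16y^2(1-y)^3}.
$$
Their derivatives at $y=\frac34$ are $\frac{416}{27}$, $\frac{512}9$ and $\frac{3328}9$. Since $\Omega^2=\frac3{32}c_s^2\,\partial_y(S_2/S_0)$, Eq. (5.5) gives
$$
\Omega^2=\frac1{162}\Big(557\,\omega_\parallel^2-116\sum_i\omega_i^2\Big).\tag{5.8}
$$
In the isotropic trap $\Omega^2=\frac{209}{162}\omega^2$, and (5.7) becomes (1.2). The low-energy correction to the full response is therefore convex, while that of the s-wave component [1] is concave. In an anisotropic trap the sign depends on the direction of $\mathbf q$.

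### 5.3 Flat potentials and cylinders

Let $V=\mu(r/R)^{2k}$ with integer $k$. Here $r$ is the radius in $d=3$ dimensions for a sphere, or in $d=2$ dimensions for an infinite cylinder probed perpendicular to its axis. The LDA gives
$$
S_0\propto y^{3/2}(1-y)^{d/2k-1}.
$$
For $2k\ge d$ this increases all the way to the threshold $y=1$, where the expansion (5.3) is singular. The peak is then determined by a region near the center of the trap.

**The threshold limit.** Define
$$
\zeta=(qR)^{-2k/(2k+1)},\qquad \mathbf x=\zeta q\,\mathbf r,\qquad q_0^2=c_s^2q^2(1+2\zeta\tau).\tag{5.9}
$$
The scale $\zeta$ agrees with the estimate of the peak width in [1]. With $Y=1-\zeta|\mathbf x|^{2k}$, the operator (5.2) equals $c_s^2(1+2\zeta T_\zeta)$, where
$$
T_\zeta=-\tfrac12|\mathbf x|^{2k}-iY\partial_\parallel-\tfrac{3i}4(\partial_\parallel Y)-\tfrac\zeta2\big(Y\Delta+\tfrac32\nabla Y\cdot\nabla\big).\tag{5.10}
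$$
As $\zeta\to0$, this tends to
$$
T_0=-i\partial_\parallel-\tfrac12|\mathbf x|^{2k}=e^{i\Theta}(-i\partial_\parallel)e^{-i\Theta},\qquad\Theta=\tfrac12\int_0^{x_\parallel}(x_\perp^2+x'^2)^k\,dx'.
$$
The appendix proves that the smoothed LO structure factor converges, after a $\tau$-independent rescaling, to the equally smoothed profile
$$
\Phi(\tau)=\frac1{2\pi}\int d^{d-1}x_\perp\,\Big|\int dx_\parallel\,e^{-i\tau x_\parallel-i\Theta}\Big|^2.\tag{5.11}
$$

In the NLO forms (2.4), each derivative that does not act on the plane wave now costs a factor $\zeta$. To leading order in $\zeta$ they simply add the constant $\gamma q^4/4$ to $H$. The peak is therefore given by (1.3), with $\tau_*$ a maximum of $\Phi$. It remains to locate that maximum.

**Harmonic cylinder.** For $d=2$ and $k=1$, the inner integral in (5.11) equals $2^{4/3}\pi\,\mathrm{Ai}\big(2^{1/3}(\tau+x_\perp^2/2)\big)$. The identity [17]
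$$
\int_0^\infty \mathrm{Ai}^2(a+v)\,\frac{dv}{\sqrt v}=\frac12\int_{2^{2/3}a}^\infty\mathrm{Ai}(v)\,dv
$$
gives $\Phi=2\pi\int_{2\tau}^\infty\mathrm{Ai}(v)\,dv$. Successive lobes of Ai decrease in area, so the global maximum is at the first zero, $2\tau_*=-2.338\ldots$ At LO,
$$
q_0=c_sq\,\big[1-1.169\,(qR)^{-2/3}+\dots\big].\tag{5.12}
$$
The correction found in [2] from the lowest angular mode is of order $(qR)^{-2}$, and is parametrically smaller.

**All $k\ge2$.** Let $\phi=\pi/(4k+2)$, and define
$$
P(\mathbf v)=\frac12\int_{-1/2}^{1/2}|\mathbf v+t'\hat{\mathbf q}|^{2k}\,dt',\qquad \mathcal E(t)=t^d\int d^dv\;e^{-t^{2k+1}P(\mathbf v)}>0.
$$
The appendix shows that $\Phi$ is continuous, vanishes as $\tau\to\pm\infty$, and has the representation
$$
\Phi(\tau)=\frac1\pi\int_0^\infty dt\;\mathcal E(t)\,e^{-\tau t\sin\phi}\cos\big[(d+1)\phi+\tau t\cos\phi\big].\tag{5.13}
$$
Since $\phi\le\pi/10$, we have $\Phi(0)>0$, so a global maximum exists. Also $\Phi'(0)$ is a positive multiple of $-\sin(d+2)\phi$, and is therefore negative.

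To exclude a global maximum at $\tau>0$, consider
$$
J(a)=e^{-a\tan\phi}\cos[(d+1)\phi+a],\qquad a\ge0.
$$
This function decreases at first. Its largest later local maximum is at $a=2\pi-(d+2)\phi\ge3\pi/2$, with value below $e^{-3\pi\phi/2}$. Moreover,
$$
e^{-3\pi\phi/2}<\cos4\phi\qquad\text{for }0<\phi\le\pi/10.
$$
Indeed the left side is convex, the right side is concave, they agree at $\phi=0$, and $e^{-3\pi^2/20}<\frac14<\cos\frac{2\pi}5$.

Since $\cos4\phi\le J(0)$, it follows that $J(a)<J(0)$ for all $a>0$. By (5.13), $\Phi(\tau)<\Phi(0)$ for all $\tau>0$. Together with $\Phi'(0)<0$, this proves that **every global maximum of $\Phi$ has $\tau_*<0$**. In particular, the exponent in (1.3) is sharp.

**Box-like traps.** As $k\to\infty$, $\mathcal E(t)$ tends to the overlap volume of two unit balls at distance $t$, and the limiting profile peaks at $\tau=0$. Expanding (5.13) to first order in $\phi$ displaces this maximum to
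$$
\tau\simeq-(d+2)\,\phi\;\frac{\int t\,\mathcal E\,dt}{\int t^2\,\mathcal E\,dt}.
$$
The ratio of integrals tends to $6/5$ for $d=3$ and to $45\pi/128$ for $d=2$. The displacement is therefore $-3\pi/(2k)$ for the sphere and $-45\pi^2/(128k)$ for the cylinder.

## 6 Conclusions

Including the edge of the cloud and summing over partial waves changes the predicted trap dependence in three ways.

- The harmonic spectrum is determined for all $(n,\ell)$ through order $Q^{-7/9}$. Its $Q^{-2/3}$ term gives access to $\gamma$ through a discrete frequency, with no need to define a dispersion relation in the trap.
- When the LDA line peaks below threshold, as in a three-dimensional harmonic trap, the peak obeys (5.7). Its slope and its $q^4$ coefficient both depend on the trap, and the latter overestimates $\gamma$.
- In flat traps the peak moves downward by an amount of the same order in $q$ as its width. The phase velocity then increases with $q$, as it would for positive $\gamma$. At zero temperature, this leading trap effect has the wrong sign to produce a concave branch such as that reported in [16].

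The LO line-shape limits were proved above or in the appendix. The NLO results are first-order perturbation theory in the EFT, with errors estimated by power counting, and (4.17) rests on asymptotic matching. For finite $k\ge2$, the constant $\tau_*$ is characterized by (5.13) but has not been evaluated, and uniqueness of the maximum has not been shown. Finite temperature and pair breaking in the dilute rim of the cloud are not included.

## Appendix: The threshold limit

**Convergence.** Up to a constant and a factor $1+2\zeta\tau$, the LO structure factor is the spectral measure of the function $1$ for $T_\zeta$. The only difficulty is that $1$ is not normalizable in the limit.

Embed $L^2(Y^{1/2}d^dx)$ in $L^2(\mathbb R^d)$ by multiplying by $Y^{1/4}$ and extending by zero, and set $T_\zeta=0$ outside the cloud. For $f\in C_c^\infty$ we have $T_\zeta f\to T_0f$, and $C_c^\infty$ is a core for $T_0$. The identity
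$$
(T_\zeta\pm i)^{-1}(T_0\pm i)f-f=(T_\zeta\pm i)^{-1}(T_0-T_\zeta)f
$$
then shows that the resolvents converge strongly. Hence $G(T_\zeta)\to G(T_0)$ strongly for every bounded continuous $G$ [18].

Let $\chi=(i-\frac12|\mathbf x|^{2k})^{-1}$ and $\rho_\zeta=1-(T_\zeta+i)\chi$. On the cloud, $Y$ and $\nabla Y$ are bounded uniformly for $\zeta\le1$. Therefore
$$
|\chi|+|\rho_\zeta|\le C(1+|\mathbf x|)^{-2k},
$$
which is square integrable because $4k>d$. Also $\rho_\zeta\to i\partial_\parallel\chi$ pointwise. By dominated convergence,
$$
\Psi_\zeta\equiv(T_\zeta+i)^{-1}1=\chi+(T_\zeta+i)^{-1}\rho_\zeta
$$
converges in norm to an $L^2$ solution $\Psi_0$ of $(T_0+i)\Psi_0=1$.

For any continuous $F$ with $G=(1+\tau^2)F$ bounded, it follows that
$$
\langle1,F(T_\zeta)1\rangle=\langle\Psi_\zeta,G(T_\zeta)\Psi_\zeta\rangle\longrightarrow\langle\Psi_0,G(T_0)\Psi_0\rangle.
$$
This covers both Gaussian and Lorentzian smoothing. Multiplying by $e^{-i\Theta}$ and Fourier transforming in $x_\parallel$ diagonalizes $T_0$. It maps $\Psi_0$ to $(\tau+i)^{-1}$ times the Fourier transform of $e^{-i\Theta}$. The limit is thus $\int F\,\Phi\,d\tau$, with $\Phi$ given by (5.11).

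**Integral representation.** Let $k\ge2$, and replace $1$ by $e_\alpha=e^{-\alpha|\mathbf x|^{2k}}$. The same argument, with $\chi e_\alpha$ in place of $\chi$, shows that the spectral density $\Phi_\alpha$ of $e_\alpha$ for $T_0$ tends weakly to $\Phi$ as $\alpha\to0$.

The operator $e^{-itT_0}$ is a translation times a phase. Setting $\mathbf x=t(\mathbf v+\hat{\mathbf q}/2)$ gives
$$
\Phi_\alpha=\frac1\pi\,\mathrm{Re}\int_0^\infty dt\,e^{i\tau t}C_\alpha(t),\qquad C_\alpha(t)=t^d\int d^dv\;e^{\,it^{2k+1}P(\mathbf v)-\alpha t^{2k}\tilde P(\mathbf v)},
$$
where $\tilde P=|\mathbf v+\hat{\mathbf q}/2|^{2k}+|\mathbf v-\hat{\mathbf q}/2|^{2k}$. Both $P$ and $\tilde P$ are polynomials in $v_\perp^2$ and $v_\parallel^2$ with nonnegative coefficients and positive constant terms. In addition, $P(\mathbf v)-P(0)\ge c\,(|\mathbf v|^2+|\mathbf v|^{2k})$ for some $c>0$.

First rotate $|\mathbf v|\to e^{i\pi/4k}|\mathbf v|$. Every nonconstant monomial of $P$ acquires a positive imaginary part, while $\mathrm{Re}\,\tilde P$ stays nonnegative. Uniformly in $\alpha$,
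$$
|C_\alpha(t)|\le C\min\big(t^{-d/2k},\;t^{-d(2k-1)/2}\big).
$$
This bound is integrable for $k\ge2$ and $d=2,3$. So $\Phi_\alpha\to\Phi$ uniformly, and $\Phi$ is continuous and vanishes at infinity by the Riemann–Lebesgue lemma.

Now keep $\mathbf v$ real and rotate $t\to e^{i\phi}t$. This is allowed because $2k\phi<\pi/2$, so the regulator decays faster than any exponential throughout the sector. The rotation turns $it^{2k+1}$ into $-t^{2k+1}$ and multiplies $t^d\,dt$ by $e^{i(d+1)\phi}$. Taking $\alpha\to0$ by dominated convergence gives (5.13).
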